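\documentclass[10pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{hyperref}

\def \CC{\mathbb{C}}
\def \PP{\mathbb{P}}
\def \OO{\mathcal{O}}
\def \DD{\mathcal{D}}
\def \Krat{{\bf K}_{rat}(X)}
\def \KCart{{\bf K}_{Cart}(X)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{Div}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\begin{document}
\title[Intersection index and degree on a generic curve]{Intersection index of subspaces of rational functions and degree on a generic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_1,\dots,L_n$ be non-zero finite dimensional spaces of rational functions on an irreducible complex variety of dimension $n$. Kaveh and Khovanskii proved that the number of roots of a generic system $f_1=\dots=f_n=0$, $f_i\in L_i$, behaves like a mixed volume and extends the intersection number of Cartier divisors. We give a simpler proof of their theorem. All the mixed volume properties, including the Alexandrov-Fenchel inequality, are obtained by counting poles on a generic curve. The inequality comes from the Leibniz rule and a comparison of dimensions. Its proof uses no Bertini irreducibility theorem, no resolution of singularities, no Hodge theory or Riemann-Roch theorem, no Hilbert polynomials and no convex geometry.
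\end{abstract}

\maketitle
\tableofcontents

\noindent{\it Key words:} Intersection index, Alexandrov-Fenchel inequality, Hodge inequality, function field, Cartier divisor.\\

\noindent{\it AMS subject classification:} 14C20, 14C17, 52A39\\

\section{Introduction} \label{sec-intro}
This paper gives a short proof of the main theorem of Kaveh and Khovanskii's paper \cite{KKh-MMJ}. We begin by recalling the theorem, and then compare our argument with the earlier ones.

By the Bernstein-Ku\v{s}nirenko theorem \cite{Bernstein, Kushnirenko}, $n$ generic Laurent polynomials with Newton polytopes $\Delta_1,\dots,\Delta_n$ have $n!V(\Delta_1,\dots,\Delta_n)$ common roots in $(\CC^*)^n$, where $V$ is the mixed volume. Each property of the mixed volume thus becomes a property of the number of roots. The point of \cite{KKh-MMJ} is that these properties have nothing to do with the torus or with monomials.

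Fix an irreducible complex variety $X$ of dimension $n\geq 1$, possibly singular and non-complete. The non-zero finite dimensional subspaces of $\CC(X)$ form a semigroup $\Krat$, in which $LM$ is the span of the products $fg$ with $f\in L$, $g\in M$. Call a non-empty Zariski open set $U\subset X$ {\it admissible} for $L_1,\dots,L_n\in\Krat$ if, for each $i$, the functions of $L_i$ are regular on $U$ and have no common zero there. A function $g$ is {\it integral} over $L$ if $g^m+a_1g^{m-1}+\dots+a_m=0$ for some $m>0$ and $a_i\in L^i$. Such functions form a finite dimensional space $\overline{L}$, the {\it completion} of $L$ \cite[Appendix 4]{ZS}. Finally, $\KCart$ consists of those $L\in\Krat$ whose Kodaira map $\Phi_L=(g_0:\dots:g_r)$, where $g_0,\dots,g_r$ is a basis of $L$, is regular on all of $X$. The main results of \cite{KKh-MMJ} are collected in the following statement.

\begin{Th}[Kaveh-Khovanskii] \label{th-main}
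Let $L_1,\dots,L_n\in\Krat$.

\noindent 1) For ${\bf f}$ in a non-empty Zariski open subset of $L_1\times\dots\times L_n$, the roots of $f_1=\dots=f_n=0$ in an admissible set $U$ are simple, and their number is a finite constant. This {\rm intersection index} $[L_1,\dots,L_n]$ is independent of $U$ and is birationally invariant.

\noindent 2) The index is symmetric, non-negative, monotone under inclusion, and multi-linear with respect to the product of subspaces. Hence it extends to the Grothendieck group of $\Krat$.

\noindent 3) $[\overline{L_1},L_2,\dots,L_n]=[L_1,L_2,\dots,L_n]$.

\noindent 4) For $n\geq 2$ the Alexandrov-Fenchel inequality holds:
$$[L_1,L_2,L_3,\dots,L_n]^2\geq[L_1,L_1,L_3,\dots,L_n]\,[L_2,L_2,L_3,\dots,L_n].$$

\noindent 5) If $X$ is projective, there is a natural isomorphism from the Grothendieck group of $\KCart$ to the group $\Div(X)$ of Cartier divisors, and it takes the index to the intersection number.
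\end{Th}

The difficult part is 4), which for divisors is due to Khovanskii and Teissier \cite{Khovanskii, Teissier}. The algebraic proofs of 4) known to us first cut $X$ down to an irreducible surface by the Bertini theorem, and then continue in one of two ways. The first way, taken in \cite{KKh-MMJ} and \cite[Section 1.6]{Lazarsfeld}, is to resolve the singularities and apply the Hodge index theorem. That theorem rests on Hodge theory, or on the Riemann-Roch theorem and Serre duality for surfaces \cite[Section V.1]{Hartshorne}. The second and more elementary way \cite{KKh-Annals} uses Newton-Okounkov bodies (see also \cite{Okounkov, LM}). It needs Hilbert's theorem on the degree, an approximation theorem for semigroups of lattice points, and the Brunn-Minkowski inequality in the plane. In \cite{KKh-MMJ} the inequality is stated for big subspaces; the general case follows from this by a limit, and our proof does not distinguish between the two.

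We deduce 1)--4) from two classical facts: the degree of a map equals the degree of the corresponding field extension, and a function on a complete curve has as many zeros and as many poles as its degree. We treat the coefficients of the equations as indeterminates. Then $n-1$ equations define a curve and $n-2$ equations define a surface, and both are given to us simply as fields, so that irreducibility and singularities never have to be discussed. The index is the degree of a subspace on the curve, which gives 2) and 3).

Here is the idea for 4). On the surface put $a=[L,L]$, $b=[L,M]$, $c=[M,M]$. Expand the functions of a space $V$ in powers of the generic function $f$ of $L$, and let $W_j$ be the space of leading coefficients of order $j$. It consists of functions on the curve $f=0$. The derivatives of $f$ with respect to its coefficients span $L$, so the Leibniz rule gives
$$LW_j\subset W_{j-1}.$$
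Hence the degree of $W_j$ drops by at least $a$ at each step, and summing an arithmetic progression bounds $\dim V$ by about $(\deg V)^2/2a$. On the other hand, counting monomials produces spaces $V$ of degree about $Nb$ and of dimension at least $cN^2/2$. Thus $ac\leq b^2$.

The ingredients have their own history. The closest argument we know is that of Bost and Charles \cite[Section 1.4]{BC}. They filter the sections of a line bundle on a smooth surface by the order of vanishing along a curve of positive self-intersection, compare the result with the growth of sections of a big and nef bundle, and so reprove a degree bound of Nori which is usually derived from the Hodge index theorem. Playing such an estimate against a count of monomials is the method of Siegel \cite{Siegel}. Differentiating in the parameters of a family to lower the order of vanishing is a device of Ein, K\"uchle and Lazarsfeld \cite[Proposition 2.3]{EKL}. Sections with indeterminate coefficients go back to van der Waerden and Zariski; see \cite{CCLMZ} for a recent use in place of the Bertini theorem. The degree of a subspace on a curve, and its use for 2) and 3), come from \cite{KKh-MMJ}, and our proof of 5) is a standard argument with affine charts. What we add is the inclusion $LW_j\subset W_{j-1}$ and its use in place of the normal bundle of the curve. It allows the whole count to be made inside a function field, with no model of the surface and no intersection theory on it.

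Section \ref{sec-prelim} contains the two classical facts and the properties of the degree on a curve. Parts 1)--3) of the theorem are proved in Section \ref{sec-index}, part 4) and its corollaries in Section \ref{sec-AF}, and part 5) in Section \ref{sec-Cartier}.

\section{Preliminaries} \label{sec-prelim}
\subsection{Two facts about degree}
All fields have characteristic zero. For a field extension $R\supset R'$ we write $(R:R')$ for its degree if this is finite, and {\it we put $(R:R')=0$ otherwise}.

\begin{Th}[{see \cite[Section II.6]{Shafarevich}}] \label{th-map}
A dominant morphism $Z\to T$ of smooth irreducible complex varieties of the same dimension is, over some non-empty Zariski open subset of $T$, an unramified covering with $(\CC(Z):\CC(T))$ sheets.
\end{Th}

By a {\it curve} $E/K$ we mean a finitely generated field extension of transcendence degree one. Its {\it points} are the closed points $P$ of the smooth projective curve over $K$ with function field $E$. A point has an order function $\ord_P$, a residue field $K(P)$ and a degree $\deg P=(K(P):K)$. Zeros and poles are counted with their multiplicities and with the weights $\deg P$.

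\begin{Th}[{see \cite[Theorem 1.4.11]{Stichtenoth}}] \label{th-poles}
A non-zero function $x$ on a curve $E/K$ has $(E:K(x))$ zeros and $(E:K(x))$ poles. In particular $\sum_P\ord_P(x)\deg P=0$.
\end{Th}

We do not require $K$ to be algebraically closed in $E$. Replacing $K$ by its algebraic closure in $E$ divides all the numbers in Theorem \ref{th-poles} by the same factor. If $x$ is algebraic over $K$, they are all zero.

\subsection{Degree of a subspace of functions on a curve}
Fix a curve $E/K$.

\begin{Def}
For a non-zero finite dimensional $K$-subspace $W\subset E$ put
$$\ord_P W=\min_{0\neq w\in W}\ord_P w,\qquad \deg W=-\sum_P\ord_P(W)\deg P.$$
The degree of a subset of $E$ means the degree of its $K$-span.
\end{Def}

The minimum can be taken over any spanning set of $W$, so the sum is finite.

\begin{Prop} \label{prop-degree}
1) $\deg(WW')=\deg W+\deg W'$, and $W\subset W'$ implies $\deg W\leq\deg W'$. One dimensional spaces have degree zero, and hence always $\deg W\geq0$.

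\noindent 2) There is a constant $e>0$, depending only on $E/K$, such that $\dim_K W\leq\deg W+e$.

\noindent 3) Let $W$ be spanned by $1,g_1,\dots,g_r$, let $t=(t_1,\dots,t_r)$ be indeterminates, and put $x=\sum t_ig_i$. Then $\deg W=(E(t):K(t,x))$.
\end{Prop}
\begin{proof}
1) We have $\ord_P(WW')=\ord_PW+\ord_PW'$, and enlarging $W$ can only lower $\ord_PW$. The claim about one dimensional spaces is Theorem \ref{th-poles}.

2) Fix a point $Q$ and put $e=\deg Q$. For $0\neq w\in W$ we have
$$\sum_P(\ord_Pw-\ord_PW)\deg P=\deg W,$$
and all the terms are non-negative. So $\ord_Qw$ takes at most $1+(\deg W)/e$ values. Filter $W$ by $\ord_Q$. Taking the leading coefficient embeds each successive quotient in $K(Q)$, so each value contributes at most $e$ to $\dim_K W$.

3) Extend the scalars from $K$ to $K(t)$. Since $K(P)\otimes_KK(t)=K(P)(t)$ is a field, a point $P$ of $E/K$ gives a single point of $E(t)/K(t)$, with the same degree and the same local parameter $z$. At the remaining points of $E(t)/K(t)$ all elements of $E$ are regular, and so is $x$. Put $m=-\ord_PW\geq0$. If $m=0$, then $x$ is regular at $P$. If $m>0$, the value $\sum t_i\,(z^mg_i)(P)$ of $z^mx$ at $P$ is a non-zero linear form in $t$, so $x$ has a pole of order exactly $m$. Thus $x$ has $\deg W$ poles, and Theorem \ref{th-poles} applies. (If $x=0$, both sides vanish.)
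\end{proof}

\section{Intersection index and the generic curve} \label{sec-index}
\subsection{Intersection index as the degree of a field extension}
Let $L_1,\dots,L_n\in\Krat$. Choose a non-zero $\ell_i\in L_i$ and a basis $1,g_{i1},\dots,g_{ir_i}$ of $\ell_i^{-1}L_i$. Take indeterminates ${\bf t}_i=(t_{i1},\dots,t_{ir_i})$ and put $x_i=\sum_jt_{ij}g_{ij}$. For $0\leq m\leq n$ define fields $k_m\subset F_m$ by
\begin{equation} \label{eqn-fields}
F_m=\CC(X)({\bf t}_{m+1},\dots,{\bf t}_n),\qquad k_m=\CC({\bf t}_{m+1},\dots,{\bf t}_n,x_{m+1},\dots,x_n).
\end{equation}
They involve only $L_{m+1},\dots,L_n$. One should think of $k_m$ as the field of coefficients of the last $n-m$ equations, and of $F_m$ as the field of functions on their set of solutions.

\begin{Th}[Number of roots of a generic system] \label{th-index}
Let $U$ be admissible. For a generic ${\bf f}\in{\bf L}=L_1\times\dots\times L_n$, the system $f_1=\dots=f_n=0$ has exactly $(F_0:k_0)$ roots in $U$. They are smooth points of $X$ at which $df_1,\dots,df_n$ are independent.
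\end{Th}
\begin{proof}
The systems which vanish at a given point of $U$ form a subspace of codimension $n$ in ${\bf L}$. Hence, for a subvariety $\Sigma\subset U$ of dimension less than $n$, the pairs $(p,{\bf f})\in\Sigma\times{\bf L}$ with ${\bf f}(p)=0$ form a variety of dimension less than $\dim{\bf L}$, and a generic system has no root in $\Sigma$. So we may shrink $U$ until it is smooth and the $\ell_i$ have no zeros on it.

Write $f_i/\ell_i=\sum_jt_{ij}g_{ij}-c_i$ and $r=\sum r_i$. Then $({\bf t},{\bf c})\in\CC^r\times\CC^n$ are coordinates on ${\bf L}$, and the roots of the system form the fiber over $({\bf t},{\bf c})$ of the map
$$\pi:U\times\CC^r\to\CC^r\times\CC^n,\qquad\pi(p,{\bf t})=({\bf t},x_1(p,{\bf t}),\dots,x_n(p,{\bf t})).$$
If $\pi$ is not dominant, its generic fiber is empty; also $k_0$ has smaller transcendence degree than $F_0$, so $(F_0:k_0)=0$. If $\pi$ is dominant, the corresponding field extension is $F_0\supset k_0$, and we apply Theorem \ref{th-map}. It remains to note that $d\pi$ is invertible exactly where the $df_i$ are independent.
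\end{proof}

The number of roots does not depend on the $\ell_i$ and $g_{ij}$, and the number $(F_0:k_0)$ does not depend on $U$ or on the birational model $X$. So
\begin{equation} \label{eqn-index}
[L_1,\dots,L_n]=(F_0:k_0)
\end{equation}
depends on none of these, which proves part 1) of Theorem \ref{th-main}. The index is visibly symmetric and non-negative, and it does not change when some $L_i$ is multiplied by a non-zero function. We may therefore assume, whenever convenient, that $1\in L_i$ and $\ell_i=1$.

\begin{Rem}
In \cite{KKh-MMJ} the index is first introduced as the largest finite number of roots of a system in a smooth admissible set. This is the same number: generic systems are dense, and after a small perturbation of a system there is still a root near each of its isolated roots \cite[Section 5.2]{GH}. That paper also allows reducible varieties of pure dimension $n$ in parts 1)--3). A smooth admissible set is then a disjoint union of irreducible ones, and one adds up the statements for the components.
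\end{Rem}

\subsection{Multi-linearity, monotonicity and integral elements}
Fix $L_2,\dots,L_n\in\Krat$, and with them the fields $k_1\subset F_1$.

\begin{Th}[Reduction to the generic curve] \label{th-curve}
If $x_2,\dots,x_n$ are algebraically dependent over $\CC({\bf t}_2,\dots,{\bf t}_n)$, then $[L_1,L_2,\dots,L_n]=0$ for every $L_1\in\Krat$. Otherwise $F_1/k_1$ is a curve, and on this curve
$$[L_1,L_2,\dots,L_n]=\deg L_1\quad\text{for every }L_1\in\Krat.$$
\end{Th}
\begin{proof}
In the first case $F_0$ is not algebraic over $k_0$. In the second case $F_1$ has transcendence degree $n-(n-1)=1$ over $k_1$. Neither side of the formula changes when $L_1$ is divided by $\ell_1$, so let $\ell_1=1$. Since $F_0=F_1({\bf t}_1)$ and $k_0=k_1({\bf t}_1,x_1)$, the formula is Proposition \ref{prop-degree}(3).
\end{proof}

\begin{Cor} \label{cor-linear}
Parts 2) and 3) of Theorem \ref{th-main} hold.
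\end{Cor}
\begin{proof}
By symmetry it suffices to consider the first argument of the index, and we may assume that we are in the second case of Theorem \ref{th-curve}. Multi-linearity and monotonicity are then Proposition \ref{prop-degree}(1). If $g^m+a_1g^{m-1}+\dots+a_m=0$ with $a_i\in L_1^i$, then $\ord_Pg\geq\ord_PL_1$ at every point $P$, since otherwise $g^m$ would have smaller order than all the other terms. So adding integral elements to $L_1$ does not change its degree.
\end{proof}

\section{Alexandrov-Fenchel inequality and the generic surface} \label{sec-AF}
Let $L,M,L_3,\dots,L_n\in\Krat$ and put
$$a=[L,L,L_3,\dots,L_n],\quad b=[M,L,L_3,\dots,L_n],\quad c=[M,M,L_3,\dots,L_n].$$
Our aim is to show that $b^2\geq ac$. We may assume that $a>0$, $c>0$, and that $L$ and $M$ contain $1$.

Let $F=F_2$ and $k=k_2$ be the fields (\ref{eqn-fields}) attached to $L_3,\dots,L_n$. Let $1,g_1,\dots,g_r$ be a basis of $L$, let $t=(t_1,\dots,t_r)$ be indeterminates, and put
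$$x=t_1g_1+\dots+t_rg_r,\qquad E=F(t),\qquad K=k(t,x).$$
Then $E$ and $K$ are the fields $F_1$ and $k_1$ attached to $L,L_3,\dots,L_n$. As $a>0$, we are in the second case of Theorem \ref{th-curve}. Thus $F$ has transcendence degree two over $k$, the elements $t_1,\dots,t_r,x$ are algebraically independent over $k$, and $E/K$ is a curve on which
$$\deg L=a,\qquad\deg M=b.$$
All degrees of subspaces below are taken on this curve, and $e$ is its constant from Proposition \ref{prop-degree}(2). Since $F\subset E$, every non-zero finite dimensional $k$-subspace of $F$ has a degree.

\subsection{An upper bound for the dimension of a subspace}
\begin{Lem}[Leading coefficients] \label{lem-key}
For every finite dimensional $k$-subspace $V\subset F$ there are $K$-subspaces $W_0,W_1,\dots$ of $E$ such that $W_0$ is the $K$-span of $V$,
$$\dim_kV=\sum_{j\geq0}\dim_KW_j,\qquad\text{and}\qquad LW_j\subset W_{j-1}\ \text{ for } j\geq1.$$
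\end{Lem}
\begin{proof}
Take one more indeterminate $y$, and put
$$f=y-x=y-t_1g_1-\dots-t_rg_r.$$
Let $\OO\subset F(t,y)=E(y)$ be the ring of quotients of polynomials in $F[t,y]$ with denominator not divisible by $f$. The substitution $y=x$ is a homomorphism $\OO\to E$, $w\mapsto\overline{w}$, with kernel $f\OO$. Since $t,x$ are algebraically independent over $k$, the field $k(t,y)$ lies in $\OO$ and is mapped isomorphically onto $K$.

Let $H\subset\OO$ be the span of $V$ over $k(t,y)$. Its dimension is $\dim_kV$: a basis of $V$ stays independent, as one sees by clearing denominators and comparing the coefficients of the monomials in $t,y$. Put
$$H_j=H\cap f^j\OO,\qquad W_j=\{\overline{w}\mid w\in\OO,\ f^jw\in H\}.$$
Then $W_0$ is the $K$-span of $V$. The map $f^jw\mapsto\overline{w}$ identifies the $k(t,y)$-space $H_j/H_{j+1}$ with the $K$-space $W_j$. As $H_0=H$ and $\bigcap H_j=0$, the dimensions of the $W_j$ add up to $\dim_kV$.

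Let $\partial$ be one of the derivations $\partial/\partial y,\ -\partial/\partial t_1,\ \dots,\ -\partial/\partial t_r$ of $F(t,y)$ over $F$. It preserves $\OO$. It also preserves $H$, because it preserves $k(t,y)$ and annihilates $V$. So if $w\in\OO$, $j\geq1$ and $f^jw\in H$, then $H$ contains
$$\partial(f^jw)=f^{j-1}(jw\,\partial f+f\,\partial w),$$
and hence $j\overline{w}\,\partial f\in W_{j-1}$. But $\partial f$ runs through the basis $1,g_1,\dots,g_r$ of $L$. Therefore $LW_j\subset W_{j-1}$.
\end{proof}

\begin{Prop} \label{prop-upper}
For every non-zero finite dimensional $k$-subspace $V\subset F$,
$$\dim_kV\leq\frac{(\deg V+a+e)^2}{2a}.$$
\end{Prop}
\begin{proof}
Put $d=\deg V=\deg W_0$. If $W_j\neq0$, then $L^jW_j\subset W_0$ gives $0\leq\deg W_j\leq d-ja$. By Proposition \ref{prop-degree}(2),
$$\dim_kV\leq\sum_{0\leq j\leq d/a}(d-ja+e)\leq\frac{d^2}{2a}+d+e\Big(\frac da+1\Big)\leq\frac{(d+a+e)^2}{2a}.$$
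This proves the proposition.
\end{proof}

\subsection{A lower bound and the proof of the inequality}
\begin{Prop} \label{prop-lower}
There is a non-zero finite dimensional $k$-subspace $B\subset F$ such that $\dim_k(BM^N)\geq cN^2/2$ for all $N\geq1$.
\end{Prop}
\begin{proof}
Let $1,h_1,\dots,h_q$ be a basis of $M$. Take two $q$-tuples of indeterminates $s,s'$, and put $k'=k(s,s')$, $u=\sum s_ih_i$ and $v=\sum s'_ih_i$. Formula (\ref{eqn-index}) says that
$$(F(s,s'):k'(u,v))=c>0.$$
As $F(s,s')$ has transcendence degree two over $k'$, the elements $u,v$ are algebraically independent over $k'$. The span of $F$ over $k'(u,v)$ is a finite dimensional algebra without zero divisors, hence a field, and hence all of $F(s,s')$. So the extension has a basis $\beta_1,\dots,\beta_c$ lying in $F$. Let $B$ be its $k$-span. The $c(N+1)(N+2)/2$ elements
$$\beta_l\,u^iv^j,\qquad1\leq l\leq c,\quad i,j\geq 0,\quad i+j\leq N,$$
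are linearly independent over $k'$. Since $1\in M$, they lie in the $k'$-span of $BM^N$, whose dimension is at most $\dim_k(BM^N)$.
\end{proof}

\begin{Th}[Alexandrov-Fenchel inequality] \label{th-AF}
We have $b^2\geq ac$, that is, part 4) of Theorem \ref{th-main} holds.
\end{Th}
\begin{proof}
The space $BM^N$ has degree $Nb+\deg B$. By Propositions \ref{prop-lower} and \ref{prop-upper},
$$ac\,N^2\leq(Nb+\deg B+a+e)^2.$$
Divide by $N^2$ and let $N\to\infty$.
\end{proof}

\subsection{Corollaries of the inequality}
The other inequalities of \cite{KKh-MMJ} are formal consequences of Theorem \ref{th-AF}. For completeness we include the usual deduction. Fix $2\leq m\leq n$ and $L_{m+1},\dots,L_n\in\Krat$, and write
$$\langle M_1,\dots,M_m\rangle=[M_1,\dots,M_m,L_{m+1},\dots,L_n],\qquad\nu(M)=\langle M,\dots,M\rangle^{1/m}.$$

\begin{Cor}
For any $M_1,\dots,M_m\in\Krat$, not necessarily distinct:

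\noindent 1) $\langle M_1,\dots,M_m\rangle\geq\nu(M_1)\cdots\nu(M_m)$.

\noindent 2) (Generalized Brunn-Minkowski inequality) $\nu(M_1M_2)\geq\nu(M_1)+\nu(M_2)$.
\end{Cor}
\begin{proof}
1) Let $A$ be spanned by $1$ and a transcendence basis of $\CC(X)$. This basis defines a dominant rational map to $\CC^n$, so $[A,\dots,A]>0$. Replace each space $S$ among the $M_i$ and $L_j$ by $S^NA$. By multi-linearity all the indices become positive, and the two sides of 1), divided by $N^n$, tend to the original ones as $N\to\infty$. So we may assume that all the indices are positive. The symmetric function
$$\varphi(i_1,\dots,i_m)=\frac{\langle M_{i_1},\dots,M_{i_m}\rangle}{\nu(M_{i_1})\cdots\nu(M_{i_m})}$$
on $\{1,\dots,m\}^m$ satisfies $\varphi(i,j,\dots)^2\geq\varphi(i,i,\dots)\,\varphi(j,j,\dots)$. So if its minimum is attained at $(i,j,\dots)$, it is also attained at $(i,i,\dots)$. Repeating this with the same $i$ we reach $(i,\dots,i)$, where $\varphi=1$. Thus $\varphi\geq1$.

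2) Expand $\nu(M_1M_2)^m$ by multi-linearity and apply 1) to each of the $2^m$ terms. The lower bounds add up to $(\nu(M_1)+\nu(M_2))^m$.
\end{proof}

\section{Subspaces with a regular Kodaira map and Cartier divisors} \label{sec-Cartier}
Now let $X$ be projective, not necessarily normal. We identify a Cartier divisor $D$ with the invertible subsheaf $\OO_X(D)$ of the constant sheaf $\CC(X)$. We use two standard facts. Every Cartier divisor is a difference of very ample ones \cite[Section 1.2]{Lazarsfeld}. The intersection number of $n$ Cartier divisors is multi-linear, is invariant under linear equivalence, and counts the common points of effective divisors which meet only at smooth points and transversally \cite[Chapter 2]{Fulton}.

Let $g_0,\dots,g_r$ be a basis of $L\in\Krat$. The map $\Phi_L$ is regular at $p$ if and only if, for some $i$, all the $g_j/g_i$ are regular at $p$. As $\OO_{X,p}$ is a local ring, this means that the module $L\OO_{X,p}$ is generated by one element. So $L\in\KCart$ if and only if the sheaf $L\OO_X$ is invertible, and we can then define a divisor $\DD(L)$ by
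$$\OO_X(\DD(L))=L\OO_X.$$
It follows that $\KCart$ is a semigroup and that $\DD(LM)=\DD(L)+\DD(M)$. For $0\neq f\in L$ the divisor $\DD(L)+(f)$ has the local equation $f/g_i$, so it is the pull-back under $\Phi_L$ of the hyperplane defined by $f$. Thus $\DD$ is the map considered in \cite{KKh-MMJ}. The next theorem is part 5) of Theorem \ref{th-main}.

\begin{Th}
The map $\DD$ induces an isomorphism from the Grothendieck group of $\KCart$ to $\Div(X)$, and $[L_1,\dots,L_n]$ equals the intersection number of $\DD(L_1),\dots,\DD(L_n)$.
\end{Th}
\begin{proof}
A very ample divisor $D$ equals $\DD(L)$ for $L=H^0(X,\OO_X(D))$, so the induced homomorphism is onto.

Suppose that $\DD(L)=\DD(M)$. Embed $X$ in $\PP^q$, with coordinates $z_0,\dots,z_q$ none of which vanishes identically on $X$. The functions $\alpha_i=z_i/z_0$ span a space $A\in\KCart$. The coordinate ring of the affine chart $X\cap\{z_i\neq0\}$ is the increasing union $R_i=\bigcup_N\alpha_i^{-N}A^N$. By assumption $LR_i=MR_i$, so there is an $N$ with $\alpha_i^NM\subset LA^N$ for all $i$. Each monomial in $\alpha_0,\dots,\alpha_q$ of degree $N'\geq(q+1)N$ is divisible by some $\alpha_i^N$, whence $MA^{N'}\subset LA^{N'}$. By symmetry $MA^{N'}=LA^{N'}$ for large $N'$. So $L$ and $M$ have the same class in the Grothendieck group, and the homomorphism is injective.

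Finally, take $L_1,\dots,L_n\in\KCart$, a smooth admissible set $U$ and generic $f_i\in L_i$, and put $D_i=\DD(L_i)+(f_i)$. For every $p\in X$, the condition $p\in D_i$ is a non-trivial linear condition on $f_i$. The dimension count in the proof of Theorem \ref{th-index} then shows that the $D_i$ have no common point in $X\setminus U$. On $U$ they are given by the equations $f_i=0$, so by that theorem they meet transversally in $[L_1,\dots,L_n]$ points.
\end{proof}

\end{document}
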